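\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1.1in]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\cube}{I^{\N}}
\newcommand{\uple}[1]{\langle #1\rangle}
\newcommand{\defin}[1]{\emph{\textbf{#1}}}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}{Corollary}[subsection]
\newtheorem{definition}{Definition}[subsection]
\newenvironment{proof}{\noindent\textbf{proof: }}{\hspace*{\fill}$\square$\medskip}

\title{Neutral measures and degrees of points\\ over metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Levin proved that there are neutral probability measures, for which every point is random. Day and Miller showed that such a measure has no Turing degree, and asked whether every continuous degree which is not a Turing degree contains one. We show that the answer is negative. We first characterize the degrees of neutral measures: they coincide with the degrees of weakly neutral measures, with the degrees of Miller's diagonal sequences, and with the degrees that compute their own a priori probability. We then show that every countable Scott ideal is the set of binary sequences computable from some point whose degree is outside this class.
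\end{abstract}

\section{Introduction}

Martin-L\"of randomness can be defined for an arbitrary probability measure by means of tests which receive the measure as an argument. These \emph{uniform tests} were introduced by Levin \cite{Lev76} and carried to computable metric spaces by G\'acs \cite{Gac05}. Hoyrup and Rojas \cite{HR09} proved that every such space has a universal one. Levin discovered, by a fixed point argument, that on the Cantor space there is a measure for which the universal test is bounded. Such a measure is called \emph{neutral}. A measure for which every point is random is called \emph{weakly neutral}.

The computational content of a measure is expressed by its \emph{continuous degree}, a notion due to Miller \cite{Mil04}. He showed that some continuous degrees are \emph{non-total}, that is, contain no binary sequence. His examples, also obtained as fixed points, are sequences of reals whose $e$-th term is the real computed from the sequence by the $e$-th algorithm, whenever there is one. We call them \emph{diagonal sequences}. He also proved that the sets of binary sequences lying below non-total degrees are exactly the countable Scott ideals.

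Day and Miller \cite{DM13} connected the two constructions. They proved that weakly neutral measures have non-total degree, and used Miller's sequences to realize every countable Scott ideal by a neutral measure. They then asked:
\begin{quote}
\emph{does every non-total continuous degree contain a neutral measure?}
\end{quote}
The corresponding question for diagonal sequences is left open by \cite{Mil04}. Continuous degrees have since been characterized inside the enumeration degrees by Andrews, Igusa, Miller and Soskova \cite{AIMS19}, and related to infinite-dimensional topology by Kihara and Pauly \cite{KP22}. To our knowledge, both questions have remained open.

We first determine which degrees contain a neutral measure. Say that a point $x$ is \emph{separating} if for any two disjoint $x$-r.e.\ sets, $x$ computes a sequence of reals equal to $0$ on the first and to $1$ on the second. We prove (theorem \ref{thm_char}) that:
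\begin{itemize}
\item neutral measures and weakly neutral measures on the Cantor space, diagonal sequences and separating points all have the same degrees,
\item these are the degrees relative to which the a priori probability on $\N$ can be taken computable.
\end{itemize}
We then answer both questions in the negative (corollaries \ref{cor_answer} and \ref{cor_borel}):
\begin{itemize}
\item every countable Scott ideal is realized by continuum many non-total degrees which contain no weakly neutral measure and no diagonal sequence,
\item more generally, the non-total points of the Hilbert cube do not form a $G_{\delta\sigma}$ set, so no $\Sigma^0_3$ condition, with any oracle, describes them.
\end{itemize}

Both parts build on ideas of \cite{HR09}. To obtain a universal test, Hoyrup and Rojas replace the stages of an enumeration, which depend on how the oracle is presented, by continuous \emph{hat functions} of the oracle. This device gives our characterization. To obtain binary representations, they observe that a measure can give a large mass to only finitely many concentric spheres, and apply the Baire category theorem to get rid of the boundaries of a basis. We run this argument with a homological notion of size in place of the measure. A closed set which is large in this sense lies in only finitely many coordinate hyperplanes, and the Baire theorem then yields points of it which have a binary expansion.

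Other ingredients are borrowed as well. The small sets for our notion of size are the sets of infinite codimension of Daverman and Walsh \cite{DW81}, and the use of minimal carriers of a homology class (irreducible barriers) is classical, see \cite{BCK11}. We use the majority vote and the forcing with effectively closed sets of Jockusch and Soare \cite{JS72}, and adapt an argument of Friedberg presented in \cite{Joc89}. The idea of obtaining neutrality by dominating semi-measures is taken from \cite{DM13}.

Section \ref{sec_basic} fixes the language. Separating points are introduced in section \ref{sec_sep} and the characterization is proved in section \ref{sec_char}. Section \ref{sec_thick} develops the notion of size, which section \ref{sec_main} applies to the question of Day and Miller.

\section{Basic definitions}\label{sec_basic}

\subsection{Computing from a point}

We follow the conventions of \cite{HR09}, and quote its statements with the numbering of the arXiv version. A \defin{computable metric space} is a complete metric space with a dense sequence of \emph{ideal points} whose mutual distances are uniformly computable. A \defin{description} of a point is a sequence of ideal points converging to it, with $d(s_n,s_{n+1})<2^{-n}$. An open set is \defin{r.e.} if it is the union of an r.e.\ family of balls with ideal centers and rational radii. A \defin{$\boldsymbol{\Pi^0_2}$-set} is the intersection of a sequence of uniformly r.e.\ open sets.

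We write $I=[0,1]$, $\cube$ for the Hilbert cube, $2^\omega$ for the Cantor space and $[\sigma]$ for the cylinder of a word $\sigma\in 2^*$. The Borel probability measures on a computable metric space $Y$ form a computable metric space $\M(Y)$. Describing a measure on $2^\omega$ amounts to describing the sequence of the masses of the cylinders.

Let $x$ be a point of a computable metric space. A point $y$ is \defin{$\boldsymbol{x}$-computable}, written $y\leq x$, if one algorithm turns every description of $x$ into a description of $y$. In the same way, a set of integers or an open set is \defin{$\boldsymbol{x}$-r.e.}, and a function is \defin{$\boldsymbol{x}$-lower semi-computable}, if one algorithm enumerates it, or approximates it from below, from every description of $x$. The order of the enumeration may depend on the description, but the result may not. The complement of an $x$-r.e.\ open set is called \defin{$\boldsymbol{x}$-closed}.

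\begin{proposition}[{\cite[sections 3.1--3.3]{HR09}}]\label{prop_sections}
Let $X,Y$ be computable metric spaces and $x\in X$.
\begin{enumerate}
\item The $x$-r.e.\ open subsets of $Y$ are the sections at $x$ of the r.e.\ open subsets of $X\times Y$. The same holds for lower semi-computable functions with values in $[0,\infty]$.
\item In particular, the $x$-r.e.\ subsets of $\N$ are the sets $\{n:x\in U_n\}$ with $U_n$ uniformly r.e.\ open. From an oracle algorithm one can compute an index of a sequence $(U_n)$ which gives the enumerated set at every $x$ for which this set does not depend on the description.
\item The r.e.\ open subsets of $X$ can be listed in a uniformly r.e.\ sequence, and the lower semi-computable functions $X\to[0,\infty]$ in a uniformly lower semi-computable sequence.
\end{enumerate}
\end{proposition}

\begin{definition}[\cite{Mil04}]
Write $x\equiv y$ if $x\leq y\leq x$. The classes of this relation are the \defin{continuous degrees}. A point, or its degree, is \defin{total} if it is equivalent to a point of $2^\omega$.
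\end{definition}

Every degree meets $\cube$, since $x$ is equivalent to the sequence of its distances to the ideal points, truncated at $1$. The next lemma is the simplest instance of a binary representation: a point which avoids the boundaries of the cells can be encoded by bits.

\begin{lemma}\label{lem_binary}
A point of $\cube$ with only finitely many rational coordinates is total.
\end{lemma}

\begin{proof}
the binary expansion of an irrational number is unique, and is computed from any description of that number. Merging the expansions of the irrational coordinates gives a sequence equivalent to the point. The positions and values of the other coordinates are a finite amount of information.
\end{proof}

A \defin{Scott ideal} is a non-empty set $\Sc\subseteq 2^\omega$, closed under join and downward closed for $\leq$, such that for each $Z\in\Sc$ every non-empty $Z$-closed subset of $2^\omega$ meets $\Sc$. Every sequence belongs to a countable Scott ideal. For every $Z\in2^\omega$ there are two disjoint $Z$-r.e.\ sets which no $Z$-computable set separates, so a Scott ideal has no greatest degree. We put
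$$
\Sc(x)=\{Z\in 2^\omega:Z\leq x\}.
$$
If $\Sc(x)$ is a Scott ideal, then $x$ is therefore non-total.

\subsection{Hat functions}

An algorithm working from $x$ cannot simply pick the first element to appear in an $x$-r.e.\ set, because this element depends on the description. Hat functions allow it to take an average instead.

\begin{lemma}\label{lem_hat}
\begin{enumerate}
\item For every r.e.\ open $U\subseteq X$ there is a computable function $h_U:X\to I$, obtained uniformly from $U$, such that $U=\{h_U>0\}$.
\item If $E\subseteq\N$ is $x$-r.e., there is an $x$-computable sequence $(h_n)\in\cube$ with $E=\{n:h_n>0\}$.
\item If $E_n\subseteq\N$ are uniformly $x$-r.e., there are uniformly $x$-lower semi-computable \defin{weights} $w_{n,i}\geq0$ such that $w_{n,i}=0$ for $i\notin E_n$, and $\sum_iw_{n,i}=1$ whenever $E_n\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
the hat of the ball $B(s,r)$ is the function $\min(1,[r-d(s,\cdot)]^+)$. Let $h_U$ be the sum over $j$ of $2^{-j-1}$ times the hat of the ball enumerated into $U$ at step $j$, if there is one. This proves 1, and 2 follows by proposition \ref{prop_sections}.

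For 3, take $h_{n,i}$ as in 2, positive exactly when $i\in E_n$, and let $s_n=\sum_i2^{-i}h_{n,i}$. Put $w_{n,i}=2^{-i}h_{n,i}/s_n$ if $s_n>0$ and $w_{n,i}=0$ otherwise. For a rational $q\geq0$, the inequality $w_{n,i}>q$ is equivalent to $2^{-i}h_{n,i}>qs_n$, which can be semi-decided from $x$.
\end{proof}

\subsection{Neutral measures and diagonal sequences}

Let $\mu\in\M(Y)$. A \defin{$\boldsymbol{\mu}$-test} is a $\mu$-lower semi-computable function $t:Y\to[0,\infty]$ with $\int t\,d\mu\leq1$. A \defin{uniform test} is a lower semi-computable $T:\M(Y)\times Y\to[0,\infty]$ with $\int T(\mu,\cdot)\,d\mu\leq1$ for all $\mu$.

\begin{theorem}[{\cite[proposition 4.3.1, theorems 6.1.1 and 6.1.2]{HR09}}]\label{thm_HR}
Let $Y$ be a computable metric space.
\begin{enumerate}
\item The integral of a non-negative lower semi-continuous function is lower semi-computable from the function and the measure. Hence the integral of a continuous function with values in $I$ is computable from them.
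\item There is a uniform test $T_u$ which dominates every uniform test up to a multiplicative constant. For each $\mu$, $T_u(\mu,\cdot)$ dominates every $\mu$-test up to a multiplicative constant.
\end{enumerate}
\end{theorem}

\begin{definition}
A measure $\mu$ is \defin{neutral} if $T_u(\mu,\cdot)$ is bounded, and \defin{weakly neutral} if $T_u(\mu,\cdot)$ is finite everywhere.
\end{definition}

Dividing $T_u$ by a constant, one sees that $\mu$ is neutral if and only if $T(\mu,\cdot)\leq1$ for some universal test $T$.

Fix a standard numbering of oracle algorithms. For $a\in\cube$ we write $\Phi_e(a)=t$ if algorithm $e$ turns every description of $a$ into a description of the real $t\in I$. If there is no such $t$, then $\Phi_e(a)$ is undefined.

\begin{definition}
A sequence $a\in\cube$ is \defin{diagonal} if $a_e=\Phi_e(a)$ whenever $\Phi_e(a)$ is defined.
\end{definition}

These are the \emph{diagonally not computably diagonalizable} sequences of \cite{Mil04}.

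\section{Separating points}\label{sec_sep}

\subsection{Definition}

\begin{definition}
A \defin{separator} of two disjoint sets $A,B\subseteq\N$ is a sequence $a\in\cube$ with $a_n=0$ for $n\in A$ and $a_n=1$ for $n\in B$. A point $x$ is \defin{separating} if every pair of disjoint $x$-r.e.\ sets has an $x$-computable separator.
\end{definition}

This property depends only on the degree of $x$. Here are two ways of obtaining separators.

\begin{lemma}\label{lem_cover}
A pair $(A,B)$ has an $x$-computable separator if and only if there are $x$-r.e.\ sets $V_0,V_1$ with
$$
V_0\cup V_1=\N,\qquad V_0\cap B=\emptyset,\qquad V_1\cap A=\emptyset.
$$
\end{lemma}

\begin{proof}
given a separator $a$, take $V_0=\{n:a_n<1\}$ and $V_1=\{n:a_n>0\}$. Conversely, lemma \ref{lem_hat} gives $x$-computable numbers $h_{n,i}$ which are positive exactly when $n\in V_i$. Then $a_n=h_{n,1}/(h_{n,0}+h_{n,1})$ is a separator.
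\end{proof}

\begin{lemma}\label{lem_vote}
If an $x$-computable measure $\nu\in\M(2^\omega)$ gives positive mass to the set $P$ of binary separators of $(A,B)$, then $(A,B)$ has an $x$-computable separator.
\end{lemma}

\begin{proof}
$P$ is contained in an open set of measure less than $\frac32\nu(P)$. This set is a disjoint union of cylinders, so one of them satisfies $\nu(P\cap[\sigma])>\frac23\nu[\sigma]$. The numbers
$$
b_n=\nu\{\omega\in[\sigma]:\omega_n=1\}\,/\,\nu[\sigma]
$$
form an $x$-computable sequence, with $b_n<\frac13$ on $A$ and $b_n>\frac23$ on $B$. Take $a_n=\min(1,[3b_n-1]^+)$.
\end{proof}

\begin{proposition}\label{prop_sigma3}
No separating point is total. The separating points of $\cube$ form a countable union of $\Pi^0_2$-sets.
\end{proposition}

\begin{proof}
if $Z\in2^\omega$ computes a separator of $(A,B)$, it computes a particular description of it, and by rounding it computes a set separating $A$ from $B$. This is impossible for a suitable $Z$-r.e.\ pair, which proves the first statement.

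Let $(U_i)$ list the r.e.\ open subsets of $\cube$. For $n=\uple{i,j}$ consider the disjoint r.e.\ open sets
$$
A_n=\{h_{U_i}>h_{U_j}\},\qquad B_n=\{h_{U_i}<h_{U_j}\},
$$
and let $A(x)=\{n:x\in A_n\}$ and $B(x)=\{n:x\in B_n\}$. Any two disjoint $x$-r.e.\ sets can be written $\{n:x\in U_{i(n)}\}$ and $\{n:x\in U_{j(n)}\}$ with $i,j$ recursive. If $a$ is a separator of $(A(x),B(x))$, then $(a_{\uple{i(n),j(n)}})_n$ is a separator of these two sets. So $x$ is separating if and only if the single pair $(A(x),B(x))$ has an $x$-computable separator.

By lemma \ref{lem_cover}, this holds if and only if for some family $W=(W_{n,0},W_{n,1})_n$ of uniformly r.e.\ open sets, $x$ belongs to
$$
G_W=\bigcap_n\Big((W_{n,0}\cup W_{n,1})\setminus\big((W_{n,0}\cap B_n)\cup(W_{n,1}\cap A_n)\big)\Big).
$$
There are countably many families $W$. Each $G_W$ is a $\Pi^0_2$-set, since the complement of an r.e.\ open set $U$ is $\bigcap_m\{h_U<2^{-m}\}$.
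\end{proof}

\subsection{Choosing in closed sets}

\begin{lemma}\label{lem_measure}
Let $x$ be separating and let $P_i\subseteq2^\omega$ be uniformly $x$-closed. There are uniformly $x$-computable measures $\lambda_i\in\M(2^\omega)$ such that $\lambda_i(P_i)=1$ whenever $P_i\neq\emptyset$.
\end{lemma}

\begin{proof}
by compactness, the set of pairs $(i,\sigma)$ with $[\sigma]\cap P_i=\emptyset$ is $x$-r.e. Let $h_{i,\sigma}\geq0$ be $x$-computable numbers which are positive exactly for these pairs. The sets
$$
A=\{(i,\sigma):h_{i,\sigma1}>h_{i,\sigma0}\},\qquad B=\{(i,\sigma):h_{i,\sigma1}<h_{i,\sigma0}\}
$$
are disjoint and $x$-r.e., so they have an $x$-computable separator $(a_{i,\sigma})$. Define $\lambda_i$ by
$$
\lambda_i[\sigma1]=a_{i,\sigma}\,\lambda_i[\sigma],\qquad \lambda_i[\sigma0]=(1-a_{i,\sigma})\,\lambda_i[\sigma].
$$
Suppose that $[\sigma]$ meets $P_i$ and $[\sigma1]$ does not. Then $h_{i,\sigma1}>0=h_{i,\sigma0}$, so $\lambda_i[\sigma1]=0$. The case of $[\sigma0]$ is symmetric. When $P_i\neq\emptyset$, its complement is a union of such null cylinders.
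\end{proof}

\begin{proposition}\label{prop_convex}
Let $x$ be separating, let $C$ be one of $I$, $\cube$, $\M(2^\omega)$, and let $K_i\subseteq C$ be convex and uniformly $x$-closed. There are uniformly $x$-computable points $c_i\in C$ such that $c_i\in K_i$ whenever $K_i\neq\emptyset$.
\end{proposition}

\begin{proof}
we see $\M(2^\omega)$ as a compact convex subset of a cube, the coordinates being the masses of the cylinders. There is a total computable surjection $\pi:2^\omega\to C$. For $I$ and $\cube$ it is given by binary expansions. For $\M(2^\omega)$, read a point of the cube as the list of the conditional probabilities of a measure.

Apply lemma \ref{lem_measure} to $P_i=\pi^{-1}(K_i)$ and let $c_i=\int\pi\,d\lambda_i$, coordinate by coordinate. These points are uniformly $x$-computable by theorem \ref{thm_HR}. The barycenter of a probability measure carried by a compact convex set belongs to that set. Hence $c_i\in C$, and $c_i\in K_i$ when $K_i\neq\emptyset$.
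\end{proof}

\section{The degrees of neutral measures}\label{sec_char}

\subsection{The characterization}

A \defin{semi-measure} on $\N$ is a function $m\geq0$ with $\sum_nm(n)\leq1$.

\begin{theorem}\label{thm_char}
For a point $x$ of a computable metric space, the following are equivalent:
\begin{enumerate}
\item $x$ is separating,
\item every non-empty convex $x$-closed subset of $\cube$ has an $x$-computable point,
\item the degree of $x$ contains a neutral measure on $2^\omega$,
\item the degree of $x$ contains a weakly neutral measure on some computable metric space without isolated points,
\item the degree of $x$ contains a diagonal sequence,
\item some $x$-computable semi-measure on $\N$ dominates every $x$-lower semi-computable semi-measure up to a multiplicative constant.
\end{enumerate}
\end{theorem}

Proposition \ref{prop_convex} gives $[1\Rightarrow2]$. The separators of a disjoint $x$-r.e.\ pair form a non-empty convex $x$-closed set, which gives $[2\Rightarrow1]$. The implication $[3\Rightarrow4]$ is trivial. The next four subsections prove $[4\Rightarrow1]$, $[1\Rightarrow3]$, $[1\Leftrightarrow5]$ and $[1\Leftrightarrow6]$.

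\subsection{Weakly neutral measures}

\begin{lemma}\label{lem_positive}
If $\mu\in\M(Y)$ is weakly neutral, every non-empty $\mu$-closed set $P\subseteq Y$ has positive measure.
\end{lemma}

\begin{proof}
by proposition \ref{prop_sections} and lemma \ref{lem_hat}, $P=\{y:h(\mu,y)=0\}$ for some computable $h:\M(Y)\times Y\to I$. The functions $f_s=[1-s\,h(\mu,\cdot)]^+$, $s\in\N$, decrease to the indicator of $P$, and their integrals are uniformly $\mu$-computable.

Suppose that $\mu(P)=0$. The sets $E_n=\{s:\int f_s\,d\mu<2^{-n}\}$ are then non-empty and uniformly $\mu$-r.e. Let $w_{n,s}$ be their weights and
$$
t=\sum_{n\geq1}\sum_sw_{n,s}f_s.
$$
This function is $\mu$-lower semi-computable, has integral at most $1$, and is infinite on $P$. By theorem \ref{thm_HR}, $T_u(\mu,\cdot)$ is infinite on $P$, a contradiction.
\end{proof}

\begin{proof}(of $[4\Rightarrow1]$)
let $\mu\in\M(Y)$ be weakly neutral, where $Y$ has no isolated point. We show that $\mu$ is separating.

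By successive searches, compute ideal points $s_\sigma$ and rationals $r_\sigma>0$, for $\sigma\in2^*$, such that
$$
d(s_{\sigma i},s_\sigma)+2r_{\sigma i}<r_\sigma\quad(i=0,1),\qquad d(s_{\sigma0},s_{\sigma1})>2r_{\sigma0}+2r_{\sigma1}.
$$
The balls $B(s_\sigma,2r_\sigma)$ of a given level are pairwise disjoint. Hence the computable functions
$$
g_n(y)=\sum_{|\sigma|=n}\min\big(1,[2-d(y,s_{\sigma1})/r_{\sigma1}]^+\big)
$$
take values in $I$. For $\omega\in2^\omega$, the closed balls $\overline{B}(s_\sigma,r_\sigma)$ along $\omega$ have a common point $y$ by completeness, and $g_n(y)=\omega_n$ for all $n$.

Let $A,B$ be disjoint and $\mu$-r.e. The set $P$ of points $y$ such that $(g_n(y))_n$ is a separator of $(A,B)$ is $\mu$-closed, and we have just seen that it is non-empty. So $\mu(P)>0$. Draw $y$ according to $\mu$, and then independent bits, the $n$-th being $1$ with probability $g_n(y)$. The law $\nu$ of these bits is given by
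$$
\nu[\sigma]=\int\prod_{n<|\sigma|}\big(\sigma_ng_n+(1-\sigma_n)(1-g_n)\big)\,d\mu,
$$
so it is $\mu$-computable. It gives mass at least $\mu(P)$ to the binary separators of $(A,B)$, and lemma \ref{lem_vote} applies.
\end{proof}

\subsection{A neutral measure of a given degree}

\begin{lemma}\label{lem_dominate}
If $x$ is separating, there is an $x$-computable $\nu\in\M(2^\omega)$ with the following property. Let $\rho:2^*\to[0,\infty]$ be $x$-lower semi-computable, and suppose that some probability measure $\lambda$ satisfies $\rho(\sigma)\leq\lambda[\sigma]$ for all $\sigma$. Then there is a constant $C$ such that $\rho(\sigma)\leq C\nu[\sigma]$ for all $\sigma$.
\end{lemma}

\begin{proof}
by proposition \ref{prop_sections}, the $x$-lower semi-computable functions on $2^*$ can be listed in a uniformly $x$-lower semi-computable sequence $(\rho_i)$. The sets
$$
K_i=\{\lambda\in\M(2^\omega):\lambda[\sigma]\geq\rho_i(\sigma)\mbox{ for all }\sigma\}
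$$
are convex and uniformly $x$-closed. Let $\nu_i$ be the measures given by proposition \ref{prop_convex}, and $\nu=\sum_i2^{-i-1}\nu_i$. If $\rho=\rho_i$ is as in the statement, then $K_i\neq\emptyset$, so $C=2^{i+1}$ works.
\end{proof}

Taking $\rho(\sigma)=2^{-|\sigma|}$ shows that $\nu$ gives positive mass to every cylinder.

\medskip
\begin{proof}(of $[1\Rightarrow3]$)
we may assume $x\in\cube$. We modify $\nu$ so that it computes $x$.

\textbf{Encoding.} Let $m_n=\nu[0^n1]>0$ and
$$
\alpha_n=\frac{1+x_n}{3}\,m_n-\frac14\nu[0^n10],\qquad \beta_n=\frac{2-x_n}{3}\,m_n-\frac14\nu[0^n11].
$$
These numbers are positive and $\alpha_n+\beta_n=\frac34m_n$. Define the probability measure
$$
\mu=\frac14\nu+\frac34\nu(\{0^\omega\})\,\delta_{0^\omega}+\sum_n\big(\alpha_n\delta_{0^n10^\omega}+\beta_n\delta_{0^n110^\omega}\big).
$$
We have $\mu[0^n1]=m_n$, hence $\mu[0^n]=\nu[0^n]$. Every other cylinder is contained in a single $[0^n1]$, and its mass is computed from $\nu$, $\alpha_n$ and $\beta_n$. So $\mu\leq x$. Since
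$$
x_n=3\,\frac{\mu[0^n10]}{\mu[0^n1]}-1,
$$
we also have $x\leq\mu$.

\textbf{Neutrality.} The function $\rho(\sigma)=\int_{[\sigma]}T_u(\mu,\cdot)\,d\mu$ is $x$-lower semi-computable. It comes from a measure of mass at most $1$, so it is bounded by a probability measure. Lemma \ref{lem_dominate} gives $\rho(\sigma)\leq C\nu[\sigma]\leq4C\mu[\sigma]$ for all $\sigma$. If the open set $\{T_u(\mu,\cdot)>4C\}$ contained a cylinder $[\sigma]$, we would have $\rho(\sigma)>4C\mu[\sigma]$, because $\mu[\sigma]>0$. This set is therefore empty.
\end{proof}

\subsection{Diagonal sequences}

\begin{proof}(of $[5\Rightarrow1]$)
let $a$ be diagonal and let $A,B$ be disjoint and $a$-r.e. From $n$, compute an index $e(n)$ of the algorithm which runs both enumerations, describes $0$ if $n$ first appears in $A$, and describes $1$ if it first appears in $B$. Then $(a_{e(n)})_n$ is an $a$-computable separator.
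\end{proof}

\begin{proof}(of $[1\Rightarrow5]$)
let $x\in\cube$ be separating. By the uniformity in item 2 of proposition \ref{prop_sections}, there are uniformly $x$-r.e.\ sets of rationals $L_e,R_e$ which are the strict left and right cuts of $\Phi_e(x)$ whenever it is defined. Apply proposition \ref{prop_convex} to the intervals
$$
K_e=\{t\in I:q\leq t\mbox{ for all }q\in L_e,\mbox{ and }t\leq q\mbox{ for all }q\in R_e\}.
$$
We obtain an $x$-computable $b\in\cube$ such that $b_e=\Phi_e(x)$ whenever $\Phi_e(x)$ is defined.

Let $c(e,j)$ be an index of the algorithm which runs algorithm $e$ with the output of algorithm $j$ as oracle. Let $e_0<e_1<\cdots$ be a recursive sequence of indices of algorithms which never output anything. For each $j$ define $a^j\in\cube$ by
$$
a^j_{e_n}=x_n,\qquad a^j_e=b_{c(e,j)}\quad\mbox{for }e\notin\{e_0,e_1,\ldots\}.
$$
Then $a^j\equiv x$, and from $j$ we can compute an index $g(j)$ of an algorithm turning every description of $x$ into a description of $a^j$. By the recursion theorem, there is $j$ such that algorithms $j$ and $g(j)$ behave identically on every oracle. Let $a=a^j$. If $\Phi_e(a)$ is defined, then $e$ is none of the $e_n$, and $\Phi_{c(e,j)}(x)=\Phi_e(a)$. Hence $a_e=b_{c(e,j)}=\Phi_e(a)$.
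\end{proof}

\subsection{A priori probability}

Condition 6 says that the a priori probability relative to $x$, whose negative logarithm plays the role of prefix complexity, can be taken $x$-computable.

\medskip
\begin{proof}(of $[1\Rightarrow6]$)
let $p(n)=\nu[0^n1]$, with $\nu$ as in lemma \ref{lem_dominate}. Given an $x$-lower semi-computable semi-measure $m$, apply that lemma to the function $\rho$ equal to $m(n)$ at $0^n1$ and to $0$ at all other words.
\end{proof}

\begin{proof}(of $[6\Rightarrow1]$)
let $A,B$ be disjoint and $x$-r.e. For $k\geq1$ and $u\in\N^k$, let $\Sigma(u)$ be the set of words $\sigma\in\{0,1\}^k$ such that $\sigma_j=0$ if $u_j\in A$ and $\sigma_j=1$ if $u_j\in B$. It is non-empty. For $R\subseteq\{0,1\}^k$, the relation $R\supseteq\Sigma(u)$ is $x$-r.e.

\textbf{Guessing with constant probability.} Identify $\N$ with the set of all pairs $(u,\sigma)$ of equal length, and let $p$ be given by condition 6. It is positive everywhere. Put
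$$
P(u)=\sum_\sigma p(u,\sigma),\qquad \nu_u(\sigma)=p(u,\sigma)/P(u).
$$
We claim that $\inf_u\nu_u(\Sigma(u))>0$, the infimum being over tuples of all lengths. The sets
$$
E_{u,n}=\{R:R\supseteq\Sigma(u)\mbox{ and }\nu_u(R)<4^{-n}\}
$$
are uniformly $x$-r.e. Let $w_{u,n,R}$ be their weights and
$$
m(u,\sigma)=p(u,\sigma)\sum_{n\geq1}2^n\sum_{R\ni\sigma}w_{u,n,R}.
$$
This function is $x$-lower semi-computable, and its sum is at most $\sum_uP(u)\sum_{n\geq1}2^n4^{-n}\leq1$. So $m\leq Cp$ for some $C$. If $\nu_u(\Sigma(u))<4^{-n}$, then $E_{u,n}\neq\emptyset$, and every $\sigma\in\Sigma(u)$ satisfies $m(u,\sigma)\geq2^np(u,\sigma)$. This forces $2^n\leq C$ and proves the claim.

\textbf{Amplification.} This step follows Friedberg's argument. Let $\gamma_k$ be the supremum of $\inf_{u\in\N^k}\lambda_u(\Sigma(u))$ over all $x$-computable families $(\lambda_u)_{u\in\N^k}$ of probability distributions on $\{0,1\}^k$. By the claim, the $\gamma_k$ are bounded away from $0$, so $\gamma_{k+1}>\gamma_k/2$ for some $k$. Choose a rational $\gamma>\gamma_k/2$ and an $x$-computable family with $\lambda_u(\Sigma(u))>\gamma$ for all $u\in\N^{k+1}$. For $i=0,1$, define the $x$-r.e.\ set
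$$
V_i=\big\{n:\lambda_{(n,v)}(\{1-i\}\times R)<\gamma\mbox{ for some }v\in\N^k\mbox{ and some }R\supseteq\Sigma(v)\big\}.
$$

Fix $n$. The marginals of the $\lambda_{(n,v)}$ on the last $k$ bits form an $x$-computable family indexed by $v$. As $\gamma_k<2\gamma$, some $v$ satisfies $\lambda_{(n,v)}(\{0,1\}\times\Sigma(v))<2\gamma$. Hence $n\in V_0\cup V_1$.

If $n\in B$, then $\{1\}\times R\supseteq\Sigma(n,v)$ whenever $R\supseteq\Sigma(v)$, so $n\notin V_0$. In the same way, $n\in A$ implies $n\notin V_1$. We conclude by lemma \ref{lem_cover}.
\end{proof}

\section{Thick subsets of the Hilbert cube}\label{sec_thick}

By proposition \ref{prop_sigma3} and theorem \ref{thm_char}, we now have to find a non-total point outside countably many $\Pi^0_2$-sets, none of which contains a total point. Lebesgue measure and Baire category on the whole cube are of no help, since by lemma \ref{lem_binary} the non-total points are negligible in both senses. We need another notion of size.

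\subsection{Definition}

We use singular homology with coefficients in $\mathbb{Z}/2$, for which we refer to \cite{Hat02}. For $U\subseteq\cube$ open and $F\subseteq\cube$ closed, write
$$
H_k(U|F)=H_k(U,U\setminus F).
$$
If $F'\subseteq F$ is closed, inclusion induces a map $H_k(U|F)\to H_k(U|F')$. We say that a class $z$ \defin{survives} on $F'$ if its image is not zero.

\begin{definition}
A closed set $F$ is \defin{$\boldsymbol{k}$-thick} if $H_k(U|F)\neq0$ for some open $U$. It is \defin{thick} if it is $k$-thick for some $k\geq0$, and \defin{thin} otherwise.
\end{definition}

The cube is $0$-thick and the empty set is thin. The model of a $k$-thick set is obtained by fixing $k$ coordinates at values in $(0,1)$. The facts of this subsection are standard (see \cite{DW81,BCK11}), and we include their short proofs.

\begin{lemma}\label{lem_basic}
Let $F$ be closed and $z\in H_k(U|F)$.
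\begin{enumerate}
\item If $F$ is thin, so is every closed $F'\subseteq F$.
\item Let $F_0,F_1\subseteq F$ be closed, with thin intersection. If $z$ survives on $F_0\cup F_1$, it survives on $F_0$ or on $F_1$.
\item If $z$ survives on each member of a family of closed subsets of $F$ which is totally ordered by inclusion, it survives on their intersection.
\end{enumerate}
\end{lemma}

\begin{proof}
for every open $V$, the triple $(V,V\setminus F',V\setminus F)$ gives the exact sequence
\begin{equation}\label{eq_triple}
H_j(V\setminus F'|F)\to H_j(V|F)\to H_j(V|F')\to H_{j-1}(V\setminus F'|F),
\end{equation}
which proves 1. Item 2 follows from the relative Mayer--Vietoris sequence
$$
H_{k+1}(U|F_0\cap F_1)\to H_k(U|F_0\cup F_1)\to H_k(U|F_0)\oplus H_k(U|F_1).
$$
For 3, suppose that $z$ does not survive on the intersection. A chain representing $z$ is then the sum of a boundary in $U$ and of a chain avoiding the intersection. The latter has compact support, so it avoids one member of the family.
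\end{proof}

\begin{lemma}\label{lem_barrier}
Every $k$-thick set contains a non-empty closed set $F$ such that every closed subset of $F$ with non-empty interior in $F$ is $k$-thick.
\end{lemma}

\begin{proof}
take $U$ and a class $z\neq0$ witnessing $k$-thickness. By lemma \ref{lem_basic} and Zorn's lemma, there is a minimal closed subset $F$ on which $z$ survives. It is non-empty.

Let $C\subseteq F$ be closed, and let $V$ be open with $\emptyset\neq V\cap F\subseteq C$. By minimality, $z$ does not survive on $F'=F\setminus V$. So $H_k(U\setminus F'|F)\neq0$ by (\ref{eq_triple}). Since $U\setminus F'$ is the union of the open sets $U\cap V$ and $U\setminus F$, excision identifies this group with $H_k(U\cap V|F)=H_k(U\cap V|C)$.
\end{proof}

\begin{lemma}\label{lem_constant}
At most $k$ coordinates are constant on a $k$-thick set.
\end{lemma}

\begin{proof}
suppose that $F$ projects to a single point $c\in I^J$, where $|J|=k+1$. Any class in $H_k(U|F)$ is in the image of the homomorphism induced by a map $f:(K,L)\to(U,U\setminus F)$, where $(K,L)$ is a finite simplicial pair of dimension at most $k$.

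Approximate the $J$-coordinates of $f$ by a piecewise linear map into $(0,1)^J$. Its image is nowhere dense, so after an arbitrarily small translation it misses $c$. Keeping the other coordinates, we get a map $f'$ whose image misses $F$. If $f'$ is close enough to $f$, the linear homotopy between them is a homotopy of maps $(K,L)\to(U,U\setminus F)$. Hence the class is zero.
\end{proof}

\subsection{Binary expansions on a thick set}

The following proposition is the counterpart of the choice of radii in \cite[lemma 5.1.1]{HR09}. Lemma \ref{lem_constant} plays the role of the finiteness of the measure. Here the boundaries are fixed, and we shrink the set until all but finitely many coordinates have nowhere dense rational level sets in it.

\begin{proposition}\label{prop_avoid}
Let $F$ be thick, and let $O_0,O_1,\ldots$ be open sets whose intersection contains no total point. Then $F\setminus O_m$ is thick for some $m$.
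\end{proposition}

\begin{proof}
let $F$ be $k$-thick. By lemma \ref{lem_constant}, among the $k$-thick subsets of $F$ there is one, $F_1$, with the largest possible number of constant coordinates. Let $J$ be the finite set of these coordinates, and let $F_2\subseteq F_1$ be given by lemma \ref{lem_barrier}.

Let $n\notin J$ and let $q$ be rational. All the coordinates in $J\cup\{n\}$ are constant on
$$
F_2\cap\{x:x_n=q\},
$$
so this set is not $k$-thick. It is therefore nowhere dense in $F_2$.

A point of $F_2$ outside all these sets is total by lemma \ref{lem_binary}, so it belongs to some $F_2\setminus O_m$. By the Baire category theorem, one of the closed sets $F_2\setminus O_m$ has non-empty interior in $F_2$. It is $k$-thick, and $F\setminus O_m$ is thick by lemma \ref{lem_basic}.
\end{proof}

\subsection{The sequences computed on a thick set}

We need two more ways of shrinking a thick set. The first makes its points compute a given real.

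\begin{proposition}\label{prop_code}
If $F$ is thick, there is $n$ such that $F\cap\{x:x_n=r\}$ is thick for every $r\in(0,1)$.
\end{proposition}

\begin{proof}
let $z\in H_k(U|F)$ be non-zero, represented by a chain $c$. The supports of $c$ and $\partial c$ are compact subsets of $U$ and $U\setminus F$ respectively. For $n$ large enough, changing the $n$-th coordinate in any way keeps them inside these open sets. Sliding this coordinate to $1$, or to $0$, shows that $z$ has a representative in each of the faces $\{x_n=1\}$ and $\{x_n=0\}$.

So $z$ survives neither on $F\cap\{x_n\leq r\}$ nor on $F\cap\{x_n\geq r\}$. By lemma \ref{lem_basic}, the intersection of these two sets is thick.
\end{proof}

The second prevents the points from computing sequences outside a given Scott ideal $\Sc$. A set is \defin{$\boldsymbol{\Sc}$-closed} if it is $Z$-closed for some $Z\in\Sc$, and its complement is then called \defin{$\boldsymbol{\Sc}$-open}. Finite intersections of $\Sc$-closed sets are $\Sc$-closed.

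\begin{definition}
An \defin{encoding} $D$ is a family of uniformly r.e.\ open sets $D_{n,0},D_{n,1}\subseteq\cube$ with $D_{n,0}\cap D_{n,1}=\emptyset$ for all $n$. We write $D(x)=\omega$ if $x\in D_{n,\omega_n}$ for all $n$. If there is no such $\omega\in2^\omega$, then $D(x)$ is undefined.
\end{definition}

There are countably many encodings, and every $\omega\in\Sc(x)$ is of the form $D(x)$. Indeed, proposition \ref{prop_sections} gives uniformly r.e.\ open sets $U_{n,i}$ such that $x\in U_{n,i}$ if and only if $\omega_n=i$, and we can take $D_{n,i}=\{h_{U_{n,i}}>h_{U_{n,1-i}}\}$.

\begin{proposition}\label{prop_ideal}
Let $F$ be thick and $\Sc$-closed, and let $D$ be an encoding. There is a thick $\Sc$-closed set $F'\subseteq F$ such that for every $x\in F'$, $D(x)$ is undefined or belongs to $\Sc$.
\end{proposition}

\begin{proof}
if $F\setminus(D_{n,0}\cup D_{n,1})$ is thick for some $n$, take it as $F'$. Suppose now that all these sets are thin. Let $F$ be $Z$-closed, with $Z\in\Sc$, and let $z\in H_k(U|F)$ be non-zero.

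Call \emph{box} a product of relatively open subintervals of $I$ with rational endpoints, all but finitely many of them equal to $I$. Shrinking $U$ around the support of a chain representing $z$, we may assume that $U$ is a finite union of boxes. For the same reason, $z$ comes from a class $z_0\in H_k(U,W_0)$, where $W_0\subseteq U\setminus F$ is a finite union of boxes. For $\sigma\in2^*$ put
$$
F_\sigma=F\setminus\bigcup_{n<|\sigma|}D_{n,1-\sigma_n},
$$
and let $\mathcal{T}$ be the set of words $\sigma$ such that $z$ survives on $F_\sigma$. It contains the empty word and is closed under prefixes.

\textbf{The tree $\mathcal{T}$ is infinite.} Let $n=|\sigma|$. As $D_{n,0}$ and $D_{n,1}$ are disjoint, $F_\sigma=F_{\sigma0}\cup F_{\sigma1}$. The set $F_{\sigma0}\cap F_{\sigma1}$ is contained in $F\setminus(D_{n,0}\cup D_{n,1})$, so it is thin. By lemma \ref{lem_basic}, every word of $\mathcal{T}$ has a successor in $\mathcal{T}$.

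\textbf{The complement of $\mathcal{T}$ is $Z$-r.e.} From $Z$ and $\sigma$, compute an increasing sequence of finite unions of boxes $W_{\sigma,s}\supseteq W_0$ whose union is $U\setminus F_\sigma$. Since chains have compact support, $\sigma\notin\mathcal{T}$ if and only if $z_0$ is mapped to $0$ in $H_k(U,W_{\sigma,s})$ for some $s$. This condition is decidable from the lists of boxes. Indeed, up to a contractible factor, $U$, $W_0$ and $W_{\sigma,s}$ are subsets of a finite-dimensional cube defined by finitely many rational linear inequalities. Their homology groups, which are finite, and the maps between them can be computed from a common triangulation.

The infinite paths of $\mathcal{T}$ thus form a non-empty $Z$-closed set, which contains some $\omega\in\Sc$. Let $F'$ be the intersection of the sets $F_\sigma$ over the prefixes $\sigma$ of $\omega$. It is closed relative to the join of $Z$ and $\omega$, and $z$ survives on it by lemma \ref{lem_basic}. If $x\in F'$ and $D(x)$ is defined, then $D(x)=\omega$.
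\end{proof}

\section{Non-total degrees without neutral measures}\label{sec_main}

\subsection{Points with a given Scott ideal}

\begin{theorem}\label{thm_main}
Let $\Sc$ be a countable Scott ideal. For each $j\in\N$, let $G_j\subseteq\cube$ be a countable intersection of $\Sc$-open sets which contains no total point. Then there are continuum many points $x\in\cube\setminus\bigcup_jG_j$ such that $\Sc(x)=\Sc$.
\end{theorem}

\begin{proof}
call \emph{condition} a thick $\Sc$-closed set. Conditions are non-empty and compact, and $\cube$ is one. Consider the following countable list of requirements on a point $x$:
\begin{enumerate}
\item for each $j$: $x\notin G_j$,
\item for each $\omega\in\Sc$: $\omega\leq x$,
\item for each encoding $D$: $D(x)$ is undefined or belongs to $\Sc$.
\end{enumerate}
A point meeting all of them is as in the statement.

Given a requirement, every condition $F$ contains a condition all of whose points meet it. For the first kind, write $G_j=\bigcap_mO_m$ with $O_m$ $\Sc$-open, and take the set $F\setminus O_m$ given by proposition \ref{prop_avoid}. For the second kind, let
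$$
r=\sum_i(1+\omega_i)4^{-i-1}.
$$
Then $r\in[\frac13,\frac23]$ and $r\equiv\omega$, and we take the set $F\cap\{x_n=r\}$ given by proposition \ref{prop_code}. For the third kind, use proposition \ref{prop_ideal}. Moreover, every condition contains two disjoint conditions, by proposition \ref{prop_code} with $r=\frac13$ and $r=\frac23$.

We can therefore choose conditions $C_\sigma$, for $\sigma\in2^*$, such that $C_{\sigma0}$ and $C_{\sigma1}$ are disjoint subsets of $C_\sigma$ whose points meet requirement number $|\sigma|$. By compactness, the intersection along each infinite branch is non-empty. These intersections are pairwise disjoint, and their points meet all the requirements.
\end{proof}

\subsection{The question of Day and Miller}

\begin{corollary}\label{cor_answer}
For every countable Scott ideal $\Sc$, there are continuum many non-total continuous degrees which compute exactly the binary sequences of $\Sc$, and which contain neither a diagonal sequence nor a weakly neutral measure on any computable metric space without isolated points. In particular, they contain no neutral measure on $2^\omega$.
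\end{corollary}

\begin{proof}
apply theorem \ref{thm_main} to the $\Pi^0_2$-sets of proposition \ref{prop_sigma3}. The points obtained are not separating, so theorem \ref{thm_char} excludes diagonal sequences and weakly neutral measures from their degrees. They are non-total because $\Sc(x)$ is a Scott ideal. Finally, a degree contains only countably many points of $\cube$.
\end{proof}

The only feature of neutrality used in this proof, besides the absence of total points, is its descriptive complexity. So the conclusion extends to any property of the same complexity.

\begin{corollary}\label{cor_borel}
The set of non-total points of $\cube$ is not a countable union of $G_\delta$ sets.
\end{corollary}

\begin{proof}
suppose that it equals $\bigcup_j\bigcap_mO_{j,m}$ with $O_{j,m}$ open. All these open sets are $Z$-r.e.\ for a single $Z\in2^\omega$. Theorem \ref{thm_main}, applied to a countable Scott ideal containing $Z$, gives a non-total point outside the union.
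\end{proof}

Since every countable Scott ideal is also realized by a neutral measure \cite{DM13}, the binary sequences computed by a non-total point never determine whether its degree contains a neutral measure. The construction of theorem \ref{thm_main} is not effective, and we do not know whether every PA degree computes a non-total point which is not separating.

\end{document}
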